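\documentclass[11pt]{article}
\usepackage[margin=.8in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\SSy}{\mathrm{SSy}}
\newcommand{\Scl}{\mathrm{Scl}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\done}[1]{\hfill$\square$~(#1)\medskip}

\begin{document}
\title{The Kossak-Paris Problem on Models with the $\omega$-Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

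\begin{abstract}
\noindent A model of $\PA$ (Peano Arithmetic) has the \textit{$\omega$-property} if one of its subsets of order type $\omega$ is coded in an elementary end extension. Kossak and Paris asked for a characterization of such models. We settle the problem for countable models: Theorem A gives a criterion, and Theorem B shows that no Borel criterion exists. Below, a \textit{coded presentation} of $\cM$ is an enumeration of a cofinal elementary submodel whose $\Sigma_k$-diagrams and bounded parts are all coded in $\cM$.

\hd{Theorem A.} \textit{A countable nonstandard model of $\PA$ has the $\omega$-property iff it has a coded presentation.}

\hd{Theorem B.} \textit{For every completion $T$ of $\PA$, the countable tall models of $T$ with the $\omega$-property form a complete analytic set.}

\medskip\noindent In particular, no sentence of $\mathbb{L}_{\omega_1,\omega}$ characterizes the $\omega$-property, and every completion of $\PA$ has a countable uniformly $\omega$-lofty model without it.
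\end{abstract}

\sect{1.~INTRODUCTION}

We begin with Theorem 1.1, which places the $\omega$-property between two saturation properties. A model $\cM$ of $\PA$ has the \textit{$\omega$-property} if there are an elementary end extension $\cN$ of $\cM$ and an $\cN$-finite set whose intersection with $M$ has order type $\omega$. The model $\cM$ is \textit{tall} if the Skolem closure $\Scl(p)$ of each $p\in M$ is bounded. It is \textit{uniformly $\omega$-lofty} if for each $p\in M$ there is $b\in M$ with $\Scl(p)\subseteq\{(b)_i:i\in\omega\}$.

\hd{1.1.~Theorem.} (See Kossak \cite{Kossak} and Schmerl \cite[Lemma 2.2]{SchmerlAut}) \textit{For a countable tall model $\cM$ of $\PA$, each of the following conditions implies the next:}

\hd{(a)} \textit{$\cM$ is recursively saturated.}

\hd{(b)} \textit{$\cM$ has the $\omega$-property.}

\hd{(c)} \textit{$\cM$ is uniformly $\omega$-lofty.}

\medskip

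The problem of characterizing the models with the $\omega$-property was left open by Kossak and Paris \cite{KP}, and Kossak devoted the paper \cite{Kossak} to it. The same notion arose in Kaufmann and Schmerl's study of weak forms of saturation \cite{KS1,KS2}, in the guise of upward monotonically $\omega$-lofty cuts. They showed in \cite{KS2} that a further notion, continuous $\omega$-loftiness, lies strictly between (a) and (c). Schmerl later gave a method for building cofinal extensions with the $\omega$-property \cite[Section 2]{SchmerlAut}. He also determined which families of sets can be coded in an elementary end extension.

\hd{1.2.~Theorem.} (Schmerl \cite{SchmerlCod}) \textit{The following are equivalent for a countable model $\cM$ of $\PA$ and a countable family $\mathfrak{Y}$ of subsets of $M$:}

\hd{(a)} \textit{$\mathfrak{Y}$ is the family of subsets of $M$ coded in some proper elementary end extension of $\cM$.}

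\hd{(b)} \textit{$\mathfrak{Y}$ contains every definable subset of $M$, and $(\cM,\mathfrak{Y})\models\mathrm{WKL}_0^{\ast}$.}

\medskip

Theorem 1.2 trades the existence of an extension for the existence of an expansion. Conditions (a) and (c) of Theorem 1.1 are of a simpler kind. They quantify only over elements of the model and standard numbers, so they are expressed by sentences of $\mathbb{L}_{\omega_1,\omega}$. One would hope for a condition of this kind that is equivalent to (b). Our main results are Theorems A and B below. The first is a criterion in terms of the standard system (see Definition 2.2). The second shows that the existential quantifier over functions in this criterion cannot be eliminated.

\hd{Theorem A.} \textit{The following are equivalent for a countable nonstandard model $\cM$ of $\PA$:}

\hd{(a)} \textit{$\cM$ has the $\omega$-property.}

\hd{(b)} \textit{$\cM$ has a coded presentation.}

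\hd{(c)} \textit{Every element of $M$ is in the range of a coded presentation of $\cM$.}

\hd{Theorem B.} \textit{Let $T$ be a completion of $\PA$. There is a Borel map that assigns to each tree $S\subseteq\omega^{<\omega}$ a countable tall model $\cM_S$ of $T$ such that the following are equivalent:}

\hd{(a)} \textit{$S$ has an infinite path.}

\hd{(b)} \textit{$\cM_S$ has the $\omega$-property.}

\medskip\noindent\textit{Hence the countable tall models of $T$ with the $\omega$-property form a complete analytic set.}

\medskip

The countable models of a sentence of $\mathbb{L}_{\omega_1,\omega}$ form a Borel set, so we obtain the following.

\hd{1.3.~Corollary.} \textit{Let $T$ be a completion of $\PA$, and let $\Phi$ be a sentence of $\mathbb{L}_{\omega_1,\omega}$ that holds in all countable tall models of $T$ with the $\omega$-property. Then $\Phi$ holds in some countable tall model of $T$ without the $\omega$-property. In particular, $T$ has a countable uniformly $\omega$-lofty model without the $\omega$-property.}

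\medskip

Theorem A is proved in Section 3 by familiar methods, and the bulk of the work is the proof of Theorem B in Section 4. That proof uses the Wilkie-Lessan method of building partially elementary end extensions \cite{Wilkie,Lessan} (see \cite{EnayatLessan} for a recent account), Abramson and Harrington's use of structural Ramsey theory to define types \cite{AH}, generic enumerations in the style of Knight \cite{Knight}, and the cone avoidance argument of Jockusch and Soare \cite{JS}.

\sect{2.~PRELIMINARIES}

Here we fix our notation and record the tools needed later. General references are \cite{Kaye} and \cite{HP}.

\hd{2.1.~Definition.} (Models and coding) The universes of $\cM,\cN,\dots$ are $M,N,\dots$. In what follows $\cM$ is a nonstandard model of $\PA$.

\hd{(a)} An element $b$ codes a sequence of length $\len(b)$ with entries $(b)_i$; we put $(b)_i=0$ for $i\geq\len(b)$. It also codes a finite set, by its binary expansion. $\SSy(\cM)$ is the family of intersections of such sets with $\omega$. We write $\prec_k$ for $\Sigma_k$-elementary extension. Outside of diagrams, a formula is called $\Sigma_k$ if it is equivalent in $\PA$ to a $\Sigma_k$-formula.

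\hd{(b)} A function $s$ from a subset of $\omega$ into $M$ is \textit{coded} if there is $b\in M$ with $(b)_i=s(i)$ for all $i\in\mathrm{dom}(s)$. Finite syntactic objects are identified with natural numbers.

\begin{itemize}
\item If $s$ is coded and $h:\omega\to\mathrm{dom}(s)$ is in $\SSy(\cM)$, then $s\circ h$ is coded. If the domains of finitely many coded functions are in $\SSy(\cM)$, then so is the set of tuples of indices at which their values satisfy a given formula. We use these facts without mention.
\end{itemize}

\hd{(c)} A \textit{Scott set} is a Turing ideal $\fX\subseteq\mathcal{P}(\omega)$ that contains a path through each of its infinite binary trees. No member of a Scott set computes all the others, since for each $W$ there is an infinite $W$-computable binary tree with no $W$-computable path.

\hd{(d)} $\cM$ is \textit{$\fX$-saturated} if the type of each finite tuple is in $\fX$, and each finitely satisfiable set of formulae that is in $\fX$ and has finitely many parameters is realized. In that case $\SSy(\cM)=\fX$. If $\fX$ is a countable Scott set and $T\in\fX$ is a completion of $\PA$, then $T$ has a countable $\fX$-saturated model (Wilmers \cite{Wilmers}; see \cite[Chapter 15]{Kaye}).

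\hd{(e)} For $r\in\omega$, $f_r(x)$ is the least $y>x$ such that, for each $\Sigma_r$-formula $\psi(\bar v,\bar w)$ with code at most $x$ and all $\bar v\leq x$, if $\exists\bar w\,\psi$ then $\exists\bar w<y\ \psi$. This is a parameter-free definable function, provably total in $\PA$. We write $f_r^2$ for $f_r\circ f_r$.

\hd{(f)} For descriptive set theory, countable models have universe $\omega$. An analytic set is \textit{complete} if every analytic set is Borel reducible to it. The set of trees on $\omega$ with an infinite path is complete analytic, and so not Borel \cite[27.1]{Kechris}.

\hd{2.2.~Definition.} Let $\pi:\omega\to M$. Let $\Diag_k(\pi)$ be the set of all $\langle\varphi,i_1,\dots,i_r\rangle$ such that $\varphi$ is a $\Sigma_k$-formula and $\cM\models\varphi(\pi(i_1),\dots,\pi(i_r))$. For $c\in M$, let $\pi^c(i)=\pi(i)$ if $\pi(i)\leq c$, and $\pi^c(i)=0$ otherwise. We call $\pi$ a \textit{coded presentation} of $\cM$ if:

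\medskip\noindent (P1) the range of $\pi$ is a cofinal elementary submodel of $\cM$;

\noindent (P2) $\Diag_k(\pi)\in\SSy(\cM)$ for each $k\in\omega$; and

\noindent (P3) $\pi^c$ is coded in $\cM$ for each $c\in M$.

\medskip

The next proposition collects three standard facts: the chain lemma, reflection, and the arithmetized completeness theorem (see \cite[Chapters I and III]{HP} and \cite[Chapter 13]{Kaye}).

\hd{2.3.~Proposition.}

\hd{(a)} \textit{Suppose $m_0<m_1<\cdots$, each $\cM_n$ is a model of $T$, and $\cM_n\prec_{m_n}\cM_{n+1}$. Then the union $\cM$ is a model of $T$, and $\cM_n\prec_{m_n}\cM$.}

\hd{(b)} \textit{For each $m\geq1$ and each formula $\theta(\bar v)$, $\PA$ proves: if $\theta(\bar v)$, then the instance of $\theta$ at the numerals for $\bar v$ is consistent with the set of all true $\Pi_m$-sentences.}

\hd{(c)} \textit{Suppose $\cN\models\PA$, and $U\supseteq\PA^-$ is a definable theory that is consistent in the sense of $\cN$. Then $\cN$ defines a model $\cN^\ast$ of $U$ together with its satisfaction relation, by formulae that depend only on the definition of $U$. Evaluation of numerals embeds $\cN$ onto a proper initial segment of $\cN^\ast$.}

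\hd{2.4.~Proposition.} (After \cite{JS}) \textit{If $\mathfrak{I}$ is a countable Turing ideal and $g\notin\mathfrak{I}$, then there is a countable Scott set $\fX\supseteq\mathfrak{I}$ with $g\notin\fX$.}

\hd{Proof.} It suffices to find, for each infinite binary tree $U\in\mathfrak{I}$, a path $P$ such that $g\not\leq_T P\oplus W$ for all $W\in\mathfrak{I}$; one then iterates. We build a decreasing sequence of infinite subtrees in $\mathfrak{I}$, treating one pair $(\Phi,W)$ at a time, where $\Phi$ is a Turing functional. Let $U$ be the current tree, and let $U_n$ consist of those $\sigma\in U$ for which $\Phi^{\sigma\oplus W}(n)$ does not halt with output $g(n)$ within $|\sigma|$ steps. Some $U_n$ is infinite. Otherwise we could compute $g(n)$ from $U\oplus W$ by searching for a level of $U$ on which all nodes give the same output. Replace $U$ by this $U_n$. Any path through all the trees is as required.\hfill$\square$

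\hd{2.5.~Proposition.} \textit{Let $\fX$ be a countable Scott set, $\cC$ a countable model of $\PA$, and $s_0,s_1,\dots$ functions from members of $\fX$ into $C$. Suppose that for each $k$ and each finite tuple $\bar c$, the complete diagram of $\bar c$ together with the values of $s_0,\dots,s_k$ (named by their indices) is in $\fX$. Then $\cC$ has a countable $\fX$-saturated elementary extension in which every $s_k$ is coded.}

\hd{Proof.} Let $\cD\equiv\cC$ be countable and $\fX$-saturated, and let $C=\{c_k:k\in\omega\}$. We choose $c_k',b_k\in D$ by recursion, so that each formula true of $c_0,\dots,c_k$ and of values $s_l(i)$ with $l\leq k$ is true in $\cD$ of $c_0',\dots,c_k'$ and the entries $(b_l)_i$. The demand on $(c_k',b_k)$ is a set of formulae in $\fX$ over the earlier choices. To satisfy a finite part of it, existentially quantify $c_k$ and the relevant values of $s_k$, apply the previous step, and code the witnesses. So the demand can be met. The map $c_k\mapsto c_k'$ is then elementary, and it sends $s_l(i)$ to $(b_l)_i$.\hfill$\square$

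\hd{2.6.~Definition.} A \textit{pattern} is a finite linear order with a coloring of its three-element subsets by numbers. Let $F(x,y,z)=(z)_{\langle x,y\rangle}$. A finite set $X$ of numbers \textit{carries} the pattern that gives the color $F(x,y,z)$ to $x<y<z$. We call $X$ \textit{$b$-universal} if each pattern of size at most $b$ with colors below $b$ is carried by a subset of $X$.

\medskip

Every pattern is carried by some set: choose the elements in increasing order, each one coding the colors it must give to earlier pairs. So $b$-universal sets exist. The Ramsey theorem for finite ordered relational structures is due to Ne\v{s}et\v{r}il and R\"odl \cite{NR} and to Abramson and Harrington \cite{AH}. Its proof formalizes in $\PA$, and it is so used in \cite{AH}. Applying it once for each pattern of size $r$ with colors below $b$ gives the following.

\hd{2.7.~Proposition.} ($\PA$) \textit{For all $b,r,q$ there is $b'$ with the following property. If $X$ is $b'$-universal and its $r$-element subsets are split into $q$ classes, then there is a $b$-universal $X'\subseteq X$ such that any two $r$-element subsets of $X'$ carrying the same pattern, with colors below $b$, are in the same class.}

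\sect{3.~PROOF OF THEOREM A}

\hd{3.1.~Theorem.} \textit{The following are equivalent for a countable nonstandard model $\cM$ of $\PA$:}

\hd{(a)} \textit{$\cM$ has the $\omega$-property.}

\hd{(b)} \textit{$\cM$ has a coded presentation.}

\hd{(c)} \textit{Every element of $M$ is in the range of a coded presentation of $\cM$.}

\hd{Proof.} Clearly (c) implies (b).

\hd{(a)$\Rightarrow$(c).} Let $\{a_0<a_1<\cdots\}\subseteq M$ be coded in an elementary end extension $\cN$. This set is unbounded in $\cM$, since otherwise it would be $\cM$-finite and have a maximum. The sequence $i\mapsto a_i$ is coded in $\cN$. Given $p\in M$, we may assume $p\leq a_0$.

Fix an effective list of all pairs $(n_i,\delta_i)$ in which $\delta_i(x,v,v_0,\dots,v_{n_i})$ is a $\Delta_0$-formula. Let $\pi(i)$ be the least $x\leq a_{n_i}$ such that $\delta_i(x,p,a_0,\dots,a_{n_i})$ holds, or $0$ if there is none. The range $H$ of $\pi$ contains $p$ and each $a_n$. It also contains the least solution in $M$ of any $\Delta_0$-formula that has parameters in $H$ and has a solution.

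Let $\varphi(x,\bar z)$ be $Q_1y_1\cdots Q_ry_r\,\delta$ with $\delta\in\Delta_0$, and let $c\in M$. Using collection once for each quantifier, from the outside in, we find $k_1,\dots,k_r$ such that:

\medskip\noindent (1) $\cM\models\forall x,\bar z\leq c\ \big(\varphi\leftrightarrow Q_1y_1\leq a_{k_1}\cdots Q_ry_r\leq a_{k_r}\,\delta\big)$.\medskip

\noindent If $\bar z\in H$ and $\cM\models\exists x\,\varphi$, apply (1) with $c$ above $\bar z$ and the least witness. This shows that the least witness is in $H$, and (P1) follows.

The satisfaction predicate for $\Delta_0$-formulae shows that $\pi$ is coded in $\cN$. The one for $\Sigma_k$-formulae then shows that $\Diag_k(\pi)\in\SSy(\cN)=\SSy(\cM)$, which is (P2). Finally, $\pi^c$ is coded in $\cN$ by a sequence with entries at most $c$ whose length is a nonstandard element of $M$. The code of such a sequence is below an element of $M$, so it is in $M$. This is (P3).

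\hd{(b)$\Rightarrow$(a).} Let $\pi$ be a coded presentation with range $H$. Write $y\supseteq\pi\rest n$ for the formula saying that the sequence $y$ begins with $\pi(0),\dots,\pi(n-1)$. Given a formula $\psi(x,y,v)$ and $c,p\in M$, put
\[
Y_n=\{x\leq c:\cM\models\exists y\,(y\supseteq\pi\rest n\wedge\psi(x,y,p))\}.
\]
We claim:

\medskip\noindent (2) If every $Y_n$ is nonempty, then $\bigcap_{n\in\omega}Y_n\neq\varnothing$.\medskip

\noindent Choose $c'\in H$ above $c$ and $p$. Let $D_n$ be the code of the set of pairs $\langle x,v\rangle$ with $x,v\leq c'$ and $\exists y\,(y\supseteq\pi\rest n\wedge\psi(x,y,v))$. By (P1) each $D_n$ is in $H$, and all the $D_n$ are below one $c''\in M$. The statement $\pi(i)=D_n$ is a $\Sigma_k$-statement about $\pi(i)$, $c'$ and $\pi\rest n$, found effectively from $n$, where $k$ does not depend on $n$. So by (P2) there is $h\in\SSy(\cM)$ with $D_n=\pi^{c''}(h(n))$. By (P3) the sequence $n\mapsto D_n$ is coded, and hence so is the sequence of codes of the $Y_n$. The $Y_n$ are decreasing, so overspill gives (2).

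Let $\Gamma$ be the elementary diagram of $\cM$ together with the sentences $b\supseteq\pi\rest n$ for $n\in\omega$, where $b$ is a new constant. For $c\in M$ consider the type
\[
\{x\leq c\}\cup\{x\neq c_0:c_0\leq c\}.
\]
If $\psi(x,b,p)\wedge x\leq c$ is consistent with $\Gamma$, then each $Y_n$ is nonempty. By (2), $\psi(c_0,b,p)$ is consistent with $\Gamma$ for some $c_0\leq c$. So none of these types is isolated, and the omitting types theorem gives a model $\cN$ of $\Gamma$ that is an elementary end extension of $\cM$. Since $\pi$ is cofinal, the $\cN$-finite set $\{\max_{j\leq i}(b)_j:i<\len(b)\}$ meets $M$ in $\{\max_{j\leq i}\pi(j):i\in\omega\}$. This set has order type $\omega$.\done{Theorem 3.1}

\sect{4.~PROOF OF THEOREM B}

Fix a completion $T$ of $\PA$. A countable model with the $\omega$-property has a countable extension witnessing it, and tallness is a Borel condition. So the set in Theorem B is analytic, and it remains to prove the following.

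\hd{4.1.~Theorem.} \textit{There is a Borel map $S\mapsto\cM_S$ from trees on $\omega$ to countable tall models of $T$ such that $\cM_S$ has the $\omega$-property iff $S$ has an infinite path.}

\hd{Proof.} We first describe the plan. We build a reference model $\cA$ in $\omega$ levels. Each node of $S$ of length $n$ contributes to $\cM_S$ a coded copy of the first $n$ levels of $\cA$, and the copies along a path fit together into a coded presentation.

Different copies overlap. This forces any coded presentation of $\cM_S$ to contain, at each level $n$, one of infinitely many special pairs of elements, say the $j_n$-th. If $S$ is well-founded, these pairs generate more reals than a coded presentation can hold.

The construction has four stages, and it is preceded by two lemmas. A \textit{marked model} is a model $\cN$ of $T$ with a distinguished element $t$ such that $i\mapsto(t)_i$, for $i\in\omega$, enumerates $T$. A tuple $\bar p$ in $\cN$ is \textit{$(m,\theta)$-ready} if each parameter-free $\Sigma_{m+1}$-formula true of $\bar p$ is satisfied in $\cN$ by some tuple that also satisfies $\theta$. Readiness depends only on the type of $\bar p$.

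\hd{4.2.~Lemma.} \textit{Fix $m\geq1$ and a formula $\theta(\bar v)$. Let $\cN$ be a marked model, $\bar p$ an $(m,\theta)$-ready tuple, $I$ a linear order, and $\chi:[I]^3\to N$. There is a model $\cN'=\cN[\bar p,I,\chi]$ of $T$, containing $I$ and a distinguished element $a$, such that:}

\hd{(a)} \textit{$\cN'$ is an end extension of $\cN$, $\cN\prec_m\cN'$, $a$ is above $N$, and $N'=\Scl(N\cup\{a\}\cup I)$.}

\hd{(b)} \textit{$\cN'\models\theta(\bar p)$, and $F(i,j,k)=\chi\{i,j,k\}$ whenever $i<j<k$ in $I$.}

\hd{(c)} \textit{There is a computable map $\varphi\mapsto\varphi^\ast$, depending only on $m$ and $\theta$, such that for each increasing tuple $\bar\imath$ from $I$ and each $\bar z$ from $N$,}
\[
\cN'\models\varphi(\bar\imath,a,\bar z)\quad\textit{iff}\quad\cN\models\varphi^\ast(\chi[\bar\imath],t,\bar p,\bar z),
\]
\textit{where $\chi[\bar\imath]$ lists the colors of the triples from $\bar\imath$.}

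\hd{(d)} \textit{Suppose $\iota:\cN_1\to\cN_2$ is an elementary embedding of marked models with $\iota(\bar p_1)=\bar p_2$. Suppose $\eta:I_1\to I_2$ is an order embedding with $\chi_2(\eta[s])=\iota(\chi_1(s))$ for all $s\in[I_1]^3$. Then $\iota\cup\eta$ extends to an elementary embedding of $\cN_1[\bar p_1,I_1,\chi_1]$ into $\cN_2[\bar p_2,I_2,\chi_2]$ that sends $a$ to $a$.}

\hd{Proof.} In $\cN$, for $k\leq\len(t)$, let $U_k$ consist of the sentences among the first $k$ entries of $t$, the sentence $\theta(\bar p)$ written with numerals, and all true $\Pi_m$-sentences.

Suppose $k$ is standard. Then the inconsistency of $U_k$ is expressed by a parameter-free $\Sigma_{m+1}$-formula about $\bar p$. By Proposition 2.3(b), applied to the conjunction of $\theta$ with the first $k$ sentences of $T$, no tuple satisfies both this formula and $\theta$. By readiness, $U_k$ is consistent.

So the largest $k\leq\len(t)$ for which $U_k$ is consistent is nonstandard. Apply Proposition 2.3(c) to this $U_k$. We obtain a proper end extension $\cN^\ast\models T+\theta(\bar p)$ with $\cN\prec_m\cN^\ast$, which is uniformly defined in $\cN$ from $t$ and $\bar p$. Let $a$ be the element of $N^\ast\setminus N$ with the least code in $\cN$.

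Effectively list all formulae as $\varphi_k(\bar x,y,\bar z)$. In $\cN^\ast$, call a finite set $X$ \textit{$(k,b)$-homogeneous} if any two increasing tuples $\bar x$ from $X$ that carry the same pattern, with colors below $b$, agree on $\varphi_k(\bar x,a,\bar z)$ for all $\bar z<b$. Define $X_0\supseteq X_1\supseteq\cdots$ in $\cN^\ast$ as follows. $X_0$ is the $a$-universal set with the least code. Given $X_k$, take the largest $b\leq a$ such that $X_k$ has a $b$-universal $(k,b)$-homogeneous subset, and let $X_{k+1}$ be the least such subset. Each $X_k$ is defined from $a$ by a formula computable from $k$. We claim:

\medskip\noindent (1) For all $k\in\omega$ and $b\in N$, $X_k$ is $b$-universal and $X_{k+1}$ is $(k,b)$-homogeneous.\medskip

\noindent Suppose $X_k$ is $b'$-universal for all $b'\in N$, and let $b\in N$. Split the increasing tuples $\bar x$ from $X_k$ according to the set of $\bar z<b$ that satisfy $\varphi_k(\bar x,a,\bar z)$. The number of classes has a bound in $N$, so Proposition 2.7 provides a suitable $b'\in N$. The property of $b'$ is $\Pi_1$, so it persists to $\cN^\ast$. Hence $X_k$ has a $b$-universal $(k,b)$-homogeneous subset. As $b\in N$ was arbitrary, (1) follows by induction.

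Take constants for $a$ and for the elements of $N$ and $I$. For increasing $\bar\imath$ from $I$ and $\bar z$ from $N$, put $\varphi_k(\bar\imath,a,\bar z)$ in $\Delta$ iff $\cN^\ast\models\varphi_k(\bar x,a,\bar z)$ for the increasing tuples $\bar x$ from $X_{k+1}$ whose colors are $\chi[\bar\imath]$. By (1) such tuples exist and they all agree. Any finitely many of these decisions are simultaneously correct for a single tuple from $X_K$, if $K$ is large. So $\Delta$ is complete and consistent, and it contains the theory of $\cN^\ast$ with parameters from $N\cup\{a\}$. Let $\cN'$ be the Skolem closure of the constants in a model of $\Delta$.

Now (b) and (c) hold by the definition of $\Delta$, and (d) follows from (c) and the fact that $\cN'$ is a Skolem closure. Of (a), only the end extension property needs comment. Suppose $s$ is a Skolem term and $s(\bar\imath,a,\bar z)\leq c\in N$ in $\cN'$. Choose $K$ so large that the formulae $s\leq u$ and $s=u$ both occur before stage $K$, and choose $\bar x$ from $X_K$ with colors $\chi[\bar\imath]$. In $\cN^\ast$ the value $c_0=s(\bar x,a,\bar z)$ is at most $c$, so it lies in $N$. Hence $s(\bar\imath,a,\bar z)=c_0$ is in $\Delta$.\done{Lemma 4.2}

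We now choose the numbers $m$ and formulae $\theta$ to which Lemma 4.2 will be applied. Let $m_0=1$. Given $m_n$, let $r_n=m_n+2n+3$. Define in $\PA$ the increasing sequence $s_0=0$, $s_{i+1}=f_{r_n}(s_i)$, and let $G_n(z)=(i)_0$ when $s_i\leq z<s_{i+1}$. Choose $m_{n+1}>m_n$ so that the following formula is $\Sigma_{m_{n+1}}$:
\[
\lambda_n(d,y,x):=\forall z\,\big(y\leq z\leq x\rightarrow G_n(z)=d\big).
\]
A \textit{ladder of height $n$} is a tuple $(d_l,x_l,y_l)_{1\leq l\leq n}$ in which each $x_l$ is nonstandard, $d_l\leq x_l<y_l$, and $y_l\leq x_{l+1}$ for $l<n$. Let $\theta_n$ be the following formula in these $3n$ variables:
\[
\bigwedge_{1\leq l\leq n}f^2_{r_{n+1}}(x_l)\leq y_l\ \wedge\bigwedge_{1\leq l<n}\lambda_n(d_l,y_l,x_{l+1}).
\]

\hd{4.3.~Lemma.} \textit{A ladder of height $n$ with $f_{r_n}(x_l)\leq y_l$ for all $l$ is $(m_n,\theta_n)$-ready.}

\hd{Proof.} We may assume $n\geq1$. Divide the variables into blocks $\beta_0=(d_1,x_1)$, $\beta_l=(y_l,d_{l+1},x_{l+1})$ for $0<l<n$, and $\beta_n=(y_n)$. Let $\psi_n$ be a $\Sigma_{m_n+1}$-formula true of the ladder, and define
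\[
\psi_{l-1}(\beta_0,\dots,\beta_{l-1}):=\forall s\,\exists\beta_l\,\big(y_l>s\wedge\psi_l(\beta_0,\dots,\beta_l)\big).
\]
These formulae, their subformulae and their negations are all $\Sigma_{r_n}$.

By downward induction, each $\psi_l$ is true of the ladder. Indeed, the entries of $\beta_0,\dots,\beta_{l-1}$ are at most $x_l$. So a failure of $\psi_{l-1}$ would be witnessed by some $s<f_{r_n}(x_l)\leq y_l$, and this contradicts $\psi_l$.

Now choose new values $\beta_0'=\beta_0,\beta_1',\dots,\beta_n'$, keeping $\psi_l$ true at step $l$. Given $\beta_0',\dots,\beta_{l-1}'$, choose a nonstandard $i$ such that $(i)_0=d_l'$ and $s_i$ exceeds $f^2_{r_{n+1}}(x_l')$ and all values chosen so far. By $\psi_{l-1}$ there is $\beta_l'$ with $y_l'>s_i$ that satisfies $\psi_l$, and we may take all its entries below $f_{r_n}(s_i)=s_{i+1}$. Then $f^2_{r_{n+1}}(x_l')\leq y_l'$. If $l<n$, then $G_n$ has the constant value $d_l'$ on $[y_l',x_{l+1}']$. So the new tuple satisfies both $\psi_n$ and $\theta_n$.\done{Lemma 4.3}

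\hd{Stage 1.~The reference models.} For $n\geq1$ let $I_n$ consist of the symbols
\[
u_{n,j,\varepsilon}\quad(j\in\omega,\ \varepsilon\in\{0,1\})\qquad\text{and}\qquad w_{n,h}\quad(h\in\omega^{<\omega}).
\]
Order $I_n$ computably so that $u_{n,j,0}<u_{n,j,1}<w_{n,h}$ for all $j$ and $h$. Put $w_{0,h}=0$, and write $jh$ for $\langle j\rangle^\frown h$. Call the triples $\{u_{n,j,0},u_{n,j,1},w_{n,h}\}$ \textit{special}, and define
\[
\chi_n\{u_{n,j,0},u_{n,j,1},w_{n,h}\}=w_{n-1,jh}.
\]
All other triples get the color $0$.

Fix a countable marked model $\cA_0$. For each $g\in2^\omega$ we define models $\cA_n$, each with a ladder $(d_l,x_{l,n},y_{l,n})_{1\leq l\leq n}$, such that:

\medskip\noindent (2) $\cA_n\models f^2_{r_n}(x_{l,n})\leq y_{l,n}$ for $1\leq l\leq n$.\medskip

\noindent Given $\cA_n$, compute in it the \textit{midpoints} $z_{l,n}=f_{r_n}(x_{l,n})$. For $1\leq l\leq n$ put
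\[
(x_{l,n+1},y_{l,n+1})=\begin{cases}(x_{l,n},z_{l,n})&\text{if }g(n)=0,\\ (z_{l,n},y_{l,n})&\text{if }g(n)=1.\end{cases}
\]
By (2) and Lemma 4.3, the ladder $\bar p_n=(d_l,x_{l,n+1},y_{l,n+1})_{1\leq l\leq n}$ is $(m_n,\theta_n)$-ready. Using Lemma 4.2 for $m_n$ and $\theta_n$, let
\[
\cA_{n+1}=\cA_n[\bar p_n,I_{n+1},\chi_{n+1}],
\]
with distinguished element $a_{n+1}$. We add one rung to the ladder, computed in $\cA_{n+1}$:

\begin{itemize}
\item $d_{n+1}$ codes the list of all $w_{i,\varnothing}$ and $u_{i,j,g(j)}$ with $1\leq i\leq n+1$ and $j\leq n$;
\item $x_{n+1,n+1}$ is the maximum of $a_{n+1}$, $d_{n+1}$ and (if $n\geq 1$) $y_{n,n+1}$;
\item $y_{n+1,n+1}=f^2_{r_{n+1}}(x_{n+1,n+1})$.
\end{itemize}

\noindent Since $\theta_n(\bar p_n)$ holds in $\cA_{n+1}$, (2) is preserved. Let $\cA=\bigcup_n\cA_n$. It is a model of $T$ and an end extension of each $\cA_n$, and $\cA_n\prec_{m_n}\cA$.

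We also need a small submodel of $\cA_n$, which all the copies will share. Let
\[
I_n^0=\{w_{n,\varnothing}\}\cup\{u_{n,j,g(j)}:j\in\omega\}.
\]
This set contains no special triple. Put $\cK_0=\cA_0$ and $\cK_{n+1}=\cK_n[\bar p_n,I^0_{n+1},0]$. By induction and Lemma 4.2(d), we may regard $\cK_n$ as an elementary submodel of $\cA_n$. It contains the ladder and the midpoints of $\cA_n$, and hence $\bar p_n$. Each $\cK_{n+1}$ is an end extension of $\cK_n$. Since $z_{l,n}<y_{l,l}$, we have:

\medskip\noindent (3) $z_{l,n}\in K_l$ for all $n\geq l$.\medskip

The model $\cA_n$, its ladder and its midpoints depend only on $\rho=g\rest n$, so we also write $\cA_\rho$ for $\cA_n$. Take the universes of the $\cA_\rho$ to be subsets of $\omega$, increasing along branches. Fix a real $Y_0$ that computes $T$ and, uniformly in $\rho\in2^{<\omega}$, the elementary diagram of $\cA_\rho$ and the locations of all the elements named above.

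\hd{Stage 2.~The standard system.} Let a tree $S$ be given. Replace it by the tree consisting of $\varnothing$, the nodes $\langle0\rangle^\frown\sigma$ for $\sigma\in S$, and the nodes $\langle k\rangle^\frown0^i$ for $k\geq1$ and $i\leq k$. This does not affect the existence of a path. So we may assume that for each $n$ the set $S_n$ of nodes of length $n$ is nonempty. Put $Y=Y_0\oplus S$.

\hd{4.4.~Lemma.} \textit{There are $g\in2^\omega$ and a surjection $\pi_0$ from $\omega$ onto the corresponding model $\cA$ such that $g$ is not computable from $Y\oplus\Diag_k(\pi_0)\oplus\pi_0^c$ for any $k\in\omega$ and $c\in A$.}

\hd{Proof.} We approximate $(g,\pi_0)$ by pairs $(\rho,q)$, where $q$ is a finite sequence from $A_\rho$. Making $\pi_0$ onto is a matter of bookkeeping. Consider a Turing functional $\Phi$, a number $k\geq1$, and $c\in A_\rho$. Extend $\rho$ so that $m_n>k$, where $n=|\rho|$.

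A finite sequence $q'\supseteq q$ from $A_\rho$ determines the answers to those oracle queries about $\Diag_k(\pi_0)$ and $\pi_0^c$ that involve only its domain. These answers remain correct in $\cA$, however $\rho$ is continued. Suppose that for some such $q'$ the computation of $\Phi$ on input $n$ halts using only $Y$ and these answers. Then we pass to $(\rho^\frown\varepsilon,q')$, where the bit $\varepsilon$ differs from the output.

Otherwise the final computation on input $n$ diverges. For suppose it halted. It would use finitely many $\Sigma_k$- and $\Pi_k$-facts about values of $\pi_0$, and finitely many facts of the form $\pi_0(i)=\alpha$ or $\pi_0(i)>c$. Here $\alpha\leq c$, so $\alpha\in A_\rho$. The existence of an extension of $q$ satisfying these facts is a $\Sigma_{k+1}$-statement with parameters in $A_\rho$. Since $\cA_\rho\prec_{k+1}\cA$, it holds in $\cA_\rho$, and this gives a sequence $q'$ as above.\done{Lemma 4.4}

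Fix such $g$ and $\pi_0$. The reals in Lemma 4.4 are directed under Turing reducibility. So by Proposition 2.4 there is a countable Scott set $\fX$ such that:

\medskip\noindent (4) $\fX$ contains $Y$, every $\Diag_k(\pi_0)$ and every $\pi_0^c$, but $g\notin\fX$.\medskip

\noindent Enumerate $\fX$, and let $E_b$ be the join of its first $b$ members. No member of $\fX$ computes infinitely many of the $E_b$, by Definition 2.1(c).

By Proposition 2.5, $\cA_0$ has a countable $\fX$-saturated elementary extension $\cB_0$ in which the inclusion map $\iota_\varnothing:A_0\to B_0$ is coded. Choose $e_b\in B_0$ coding the set $E_b$, with $e_0=0$.

\hd{Stage 3.~Overlapping copies of the index sets.} Fix a computable numbering $\tau\mapsto\#\tau$ of $\omega^{<\omega}$ in which $\#\varnothing=0$ and each node comes after its proper initial segments. For $\tau\neq\varnothing$, let $\tau^-$ be $\tau$ without its last entry.

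Call $\tau\in S$ \textit{$(n,h)$-viable} if $n\leq|\tau|\leq n+|h|$ and $\tau$ has an extension $\sigma\in S$ of length $n+|h|$ such that $\sigma(i)\leq h(i-n)$ whenever $|\tau|\leq i<|\sigma|$. Let $\gamma(n,h)$ be the least value of $\#\tau$ for an $(n,h)$-viable $\tau$. It exists because $S_{n+|h|}\neq\varnothing$. Both viability and $\gamma$ are computable from $S$. For $n\geq1$ the definitions give:

\medskip\noindent (5) $\gamma(n-1,jh)\leq\gamma(n,h)$.

\medskip\noindent (6) If $\tau\in S_n$ is $(n,h)$-viable and $\tau(n-1)\leq j$, then $\tau^-$ is $(n-1,jh)$-viable.

\medskip\noindent We also have:

\medskip\noindent (7) If $S$ has no infinite path, then $\gamma(0,\langle j_1,\dots,j_m\rangle)\to\infty$ as $m\to\infty$, for every sequence $j_1,j_2,\dots$.\medskip

\noindent Indeed, for each $\tau$, the extensions $\sigma\in S$ of $\tau$ with $\sigma(i)\leq j_{i+1}$ for $i\geq|\tau|$ form a finitely branching tree. This tree is finite by K\"onig's lemma, so $\tau$ is viable for only finitely many $m$.

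Let $n\geq1$ and $\tau\in S_n$. We declare certain elements of $I_n$ to be \textit{public for $\tau$}:

\begin{itemize}
\item $u_{n,j,\varepsilon}$ is public for $\tau$ iff $\varepsilon=g(j)$ or $j\geq\tau(n-1)$;
\item $w_{n,h}$ is public for $\tau$ iff $\tau$ is $(n,h)$-viable.
\end{itemize}

\noindent Every element of $I_n^0$ is public for every $\tau\in S_n$. Let $J_n$ consist of a symbol $i^\ast$ for each $i\in I_n$, and a symbol $i^\tau$ whenever $\tau\in S_n$ and $i\in I_n$ is not public for $\tau$. Order $J_n$ according to $i$, and break ties by putting $i^\ast$ first and then comparing $\#\tau$. Define an order embedding $\eta_\tau:I_n\to J_n$ by letting $\eta_\tau(i)=i^\ast$ if $i$ is public for $\tau$, and $\eta_\tau(i)=i^\tau$ otherwise. At level $0$, put
\[
J_0=\{e_b:b\in\omega\},\qquad w^\ast_{0,h}=e_{\gamma(0,h)}.
\]
We also let $\eta_\tau(0)=0$ for all $\tau$, including $\tau=\varnothing$.

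Define a coloring $\xi_n:[J_n]^3\to J_{n-1}\cup\{0\}$ by three clauses.

\medskip\noindent $(I)$ $\xi_n\{u^\ast_{n,j,0},u^\ast_{n,j,1},w^\ast_{n,h}\}=w^\ast_{n-1,jh}$.

\medskip\noindent $(II)$ If $s\in[I_n]^3$ and $\eta_\tau[s]$ contains a symbol with superscript $\tau$, then $\xi_n(\eta_\tau[s])=\eta_{\tau^-}(\chi_n(s))$.

\medskip\noindent $(III)$ All other triples get the color $0$.\medskip

\noindent A triple in $(II)$ determines $\tau$ and $s$, so the clauses do not conflict. We claim:

\medskip\noindent (8) $\xi_n(\eta_\tau[s])=\eta_{\tau^-}(\chi_n(s))$ for all $\tau\in S_n$ and all $s\in[I_n]^3$.\medskip

\noindent The only case to check is that of a special triple $s=\{u_{n,j,0},u_{n,j,1},w_{n,h}\}$ whose three members are public for $\tau$. One of the two bits differs from $g(j)$, so $j\geq\tau(n-1)$. By (6), $\tau^-$ is $(n-1,jh)$-viable. If $n\geq2$, this means that $\eta_{\tau^-}(w_{n-1,jh})=w^\ast_{n-1,jh}$, as required. If $n=1$, it means that $\gamma(0,jh)=0$, so both sides of (8) are $0$.

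Finally, we assign \textit{grades}. The grade of $u^\ast_{n,j,\varepsilon}$ is $0$, that of $w^\ast_{n,h}$ is $\gamma(n,h)$, that of $i^\tau$ is $\#\tau$, and that of $e_b$ is $b$. Let $J_n^b$ be the set of elements of $J_n$ of grade at most $b$. Note that $\eta_\tau[I_n]\subseteq J_n^{\#\tau}$. Together with (5), this gives the first half of:

\medskip\noindent (9) $\xi_n$ maps $[J_n^b]^3$ into $J_{n-1}^b\cup\{0\}$. The set of symbols $J_n^b$, with its order and coloring, is in $\fX$.\medskip

\noindent For the second half, only finitely many $\tau$ have $\#\tau\leq b$, and publicity for $\tau$ depends only on $S$ and on $g(j)$ for $j<\tau(n-1)$. So these data are computable from $S$. For the same reason each $\eta_\tau$ is computable from $S$.

\hd{Stage 4.~The model.} Starting from $\cB_0$ and $\iota_\varnothing$, we build countable $\fX$-saturated models $\cB_n$ of $T$ and maps $\iota_\tau$ for $\tau\in S_n$, so that:

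\medskip\noindent (B1) $\cB_{n-1}\prec_{m_{n-1}}\cB_n$ and $J_n\subseteq B_n$. For each $b$, the map from the symbols in $J_n^b$ to the corresponding elements is coded in $\cB_n$.

\medskip\noindent (B2) $\iota_\tau:\cA_n\to\cB_n$ is an elementary embedding that is coded in $\cB_n$ and extends $\iota_{\tau^-}$ and $\eta_\tau$.

\medskip\noindent (B3) The maps $\iota_\tau$, for $\tau\in S_n$, all agree on $K_n$.\medskip

\noindent By (B3) we identify the elements of $K_n$ with their common images in $B_n$. By (B2) these identifications are compatible as $n$ varies. In particular $t$, the ladders, the midpoints and $\bar p_n$ are now elements of the models $\cB_n$.

Suppose $\cB_n$ has been built. The tuple $\bar p_n$ is $(m_n,\theta_n)$-ready in $\cB_n$, by (B2). Let
\[
\cC=\cB_n[\bar p_n,J_{n+1},\xi_{n+1}].
\]
By (8) and Lemma 4.2(d), each $\tau\in S_{n+1}$ gives an elementary embedding $\iota_\tau:\cA_{n+1}\to\cC$ that extends $\iota_{\tau^-}$ and $\eta_\tau$. These embeddings agree on $K_n\cup\{a_{n+1}\}\cup I^0_{n+1}$, and hence on $K_{n+1}$.

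We next check the hypothesis of Proposition 2.5 for $\cC$ and the enumerations of the sets $J_{n+1}^b$. A finite tuple $\bar c$ from $C$ is given by Skolem terms in $a_{n+1}$, finitely many elements $\bar z$ of $B_n$, and elements of $J^b_{n+1}$, for all large $b$. By (9) and Lemma 4.2(c), the complete diagram of $\bar c$ together with $J^b_{n+1}$ is computable from a member of $\fX$ and the type in $\cB_n$ of $t$, $\bar p_n$, $\bar z$ and a code for $J_n^b$. (For $n=0$ the set $J_0^b$ is finite.) This type is in $\fX$, so the diagram is in $\fX$.

Let $\cB_{n+1}\succ\cC$ be given by Proposition 2.5. It remains to see that each $\iota_\tau$ is coded in $\cB_{n+1}$. The maps $\iota_{\tau^-}$ and $\eta_\tau$ are coded there. From $Y$ we can compute, for each $\alpha\in A_{n+1}$, an expression for $\alpha$ as a Skolem term in $a_{n+1}$ and elements of $A_n\cup I_{n+1}$. So the conditions on a code for $\iota_\tau$ form a finitely satisfiable set of formulae in $\fX$ with three parameters, and this set is realized.

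\medskip

Let $\cM=\cM_S=\bigcup_n\cB_n$. By Proposition 2.3(a), $\cM\models T$ and $\cB_n\prec_{m_n}\cM$. Also $\SSy(\cM)=\fX$, and every function coded in some $\cB_n$ is coded in $\cM$. Since $x_{n+1,n+1}\geq a_{n+1}$ is above $B_n$, the elements $x_{l,l}$ are cofinal in $\cM$.

The assignment $S\mapsto\cM_S$ can be taken to be Borel. Indeed, $\cA_0$ and $Y_0$ do not depend on $S$. The remaining choices occur in Lemma 4.4, in Propositions 2.4 and 2.5, in the choice of the $e_b$, and in the Henkin construction of an $\fX$-saturated model from an enumeration of $\fX$. Each of these is a recursion of length $\omega$ in which we may always take the least number satisfying an arithmetical condition on the objects already built. The models given by Lemma 4.2 are term models, whose diagrams are given by part (c) of that lemma.

\begin{itemize}
\item The next three lemmas show that $\cM$ has the required properties.
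\end{itemize}

\hd{4.5.~Lemma.}

\hd{(a)} \textit{$\cM$ is tall.}

\hd{(b)} \textit{Every cofinal elementary submodel $\cH$ of $\cM$ contains $w^\ast_{n,\varnothing}$ and $u^\ast_{n,j,g(j)}$ for all $n\geq1$ and $j\in\omega$.}

\hd{Proof.} \textbf{(a)} Given $z\in M$, choose $l$ with $z\leq x_{l,l}$. Let $s$ be a Skolem term. Choose $n\geq l$ so that $z\in B_n$ and the graph of $s$ is $\Sigma_{m_n}$. Then $s(z)$ has the same value in $\cB_n$ as in $\cM$. By (2) and (B2), in $\cB_n$ we have
\[
s(z)<f_{r_n}(x_{l,n})\leq y_{l,n}\leq y_{l,l}.
\]
So $y_{l,l}$ bounds $\Scl(z)$.

\hd{(b)} We first show:

\medskip\noindent (10) For each $l\geq1$, no $z\in M$ satisfies $x_{l,n}<z<y_{l,n}$ for all $n\geq l$.\medskip

\noindent Suppose $z$ did. Then for $n\geq l$ we have $g(n)=0$ iff $z<z_{l,n}$. Fix $\tau\in S_l$. Since $\iota_\tau$ is coded, the set $W=\{\alpha\in A_l:z<\iota_\tau(\alpha)\}$ is in $\fX$. By (3) and (B3), $g(n)=0$ iff $z_{l,n}\in W$. The location of $z_{l,n}$ in $A_l$ is computable from $Y$ and $g\rest n$. So $g$ is computable from $Y\oplus W$, contrary to (4).

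Given $l_0\geq1$, choose $z\in H$ with $z\geq y_{l_0,l_0}$, and choose $L>l_0$ with $z\leq x_{L,L}$. For fixed $l$ the open intervals $(x_{l,n},y_{l,n})$ decrease with $n$. So by (10) there is $n\geq L$ such that $z\notin(x_{l,n+1},y_{l,n+1})$ for all $l\leq L$. Since $y_{l_0,n+1}\leq z\leq x_{L,n+1}$, there is $l$ with $l_0\leq l<L$ such that
\[
y_{l,n+1}\leq z\leq x_{l+1,n+1}.
\]
The formula $\lambda_n(d_l,y_{l,n+1},x_{l+1,n+1})$ is a conjunct of $\theta_n(\bar p_n)$, so it holds in $\cB_{n+1}$. It is $\Sigma_{m_{n+1}}$, so it holds in $\cM$. Hence $d_l=G_n(z)\in H$.

Thus $H$ contains $d_l$ for arbitrarily large $l$. Each element named in (b) is an entry of $d_l$, at a standard position, for all large $l$.\done{Lemma 4.5}

\hd{4.6.~Lemma.} \textit{If $S$ has an infinite path $P$, then $\cM$ has the $\omega$-property.}

\hd{Proof.} Let $\iota=\bigcup_n\iota_{P\rest n}:A\to M$. This map is elementary, because each $\iota_{P\rest n}$ is elementary, $\cA_n\prec_{m_n}\cA$ and $\cB_n\prec_{m_n}\cM$. It is cofinal, because its range contains every $x_{l,l}$. So $\pi=\iota\circ\pi_0$ satisfies (P1). By (4), $\Diag_k(\pi)=\Diag_k(\pi_0)\in\fX$, which gives (P2).

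Let $c\in A_n$. Since $\cA$ is an end extension of $\cA_n$, we have
\[
\pi^{\iota(c)}=\iota_{P\rest n}\circ\pi_0^c.
\]
This function is coded in $\cM$, by (4) and (B2). The elements $\iota(c)$ are cofinal in $\cM$, so (P3) follows by truncating further. Thus $\pi$ is a coded presentation, and Theorem 3.1 applies.\done{Lemma 4.6}

\hd{4.7.~Lemma.} \textit{If $S$ has no infinite path, then $\cM$ does not have the $\omega$-property.}

\hd{Proof.} Suppose it does. By Theorem 3.1, $\cM$ has a coded presentation $\pi$. Let $H$ be its range. We claim:

\medskip\noindent (11) For each $n\geq1$ there is $j_n$ such that both $u^\ast_{n,j_n,0}$ and $u^\ast_{n,j_n,1}$ are in $H$.\medskip

\noindent The family $(u^\ast_{n,j,\varepsilon})_{j,\varepsilon}$ lies in $J_n^0$, so it is coded. In particular it is bounded by some $c\in M$. By (P3), the set
\[
R=\{\langle j,\varepsilon,i\rangle:u^\ast_{n,j,\varepsilon}=\pi^c(i)\}
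\]
is in $\fX$. Now $u^\ast_{n,j,\varepsilon}\in H$ iff $\langle j,\varepsilon,i\rangle\in R$ for some $i$. By Lemma 4.5(b) this holds for $\varepsilon=g(j)$. If it never held for both values of $\varepsilon$, we could compute $g(j)$ by searching $R$, contrary to (4). This proves (11).

Fix $m\geq1$. By Lemma 4.5(b), $w^\ast_{m,\varnothing}\in H$. The function $F$ is $\Delta_1$, so by Lemma 4.2(b) and clause $(I)$, in $\cM$ we have
\[
F\big(u^\ast_{n,j_n,0},\,u^\ast_{n,j_n,1},\,w^\ast_{n,h}\big)=w^\ast_{n-1,j_nh}.
\]
Since $H$ is closed under $F$, we can apply this for $n=m,m-1,\dots,1$ to obtain
\[
e_{\gamma(0,\langle j_1,\dots,j_m\rangle)}=w^\ast_{0,\langle j_1,\dots,j_m\rangle}\in H.
\]
By (7), $H$ contains $e_b$ for infinitely many $b$.

Choose a nonstandard $c\in H$, and put $c'=2^c$. For each such $b$, the remainder of $e_b$ modulo $c'$ is an element of $H$ below $c'$ that still codes $E_b$. Hence $E_b$ is a column of
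\[
W=\{\langle i,k\rangle:k\text{ belongs to the set coded by }\pi^{c'}(i)\}.
\]
By (P3), $W\in\fX$. But no member of $\fX$ computes infinitely many of the $E_b$. This is a contradiction.\done{Lemma 4.7 and Theorem 4.1}

\hd{4.8.~Remark.} The proof of Lemma 4.7 uses only (P1) and (P3). In the proof of (a)$\Rightarrow$(c) of Theorem 3.1, these two conditions were obtained without using the elementarity of the end extension. So if $S$ has no infinite path, then no subset of $M_S$ of order type $\omega$ is coded in any end extension satisfying $\PA$. It follows that Theorem B also holds for the weaker form of the $\omega$-property in which the end extension is only required to be a model of $\PA$.

\end{document}
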